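\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the characterization of $R$ sets]{A short proof of the characterization of $R$ sets by Rothberger's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a set of reals is an $R$ set exactly when all its Borel images have Rothberger's property.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Bartoszy\'nski and Judah \cite{BJ}, stated below as Theorem~\ref{main}. That theorem, also obtained by Pawlikowski and Rec{\l}aw \cite{PR}, strengthens a result of \cite{Rec} and is the Borel version of Bartoszy\'nski's description of $\cov(\M)$ by infinitely often equal functions \cite{Bar87}.

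Only one implication is difficult. The proof in \cite{BJ} uses three combinatorial lemmas and applies the hypothesis four times. The simplest earlier argument known to us, and the closest to ours, is the one given by Blass for the cardinal version \cite[Theorem 5.9]{Bl}. It represents meager sets by chopped reals, finds an interval partition not dominated by any of the given ones, and then guesses the reals on many disjoint pairs of adjacent blocks.

We need no chopped reals, interval partitions or domination. We guess finite pieces of the desired real directly and let them overlap. Each piece meets only finitely many others, and this fact alone lets a second guess remove the overlaps. The counting device in the second guess, offering $k+1$ options against $k$ earlier choices, is not new. It comes from \cite{Bar87} and appears in \cite{BJ} and \cite{Paw}, and Blass uses it to make intervals disjoint.

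\begin{definition}
For a family $\mathcal J$ of subsets of $2^\omega$, $\add(\mathcal J)$ is the least size of a subfamily whose union is not in $\mathcal J$, and $\cov(\mathcal J)$ is the least size of a subfamily whose union is $2^\omega$.
\end{definition}

We write $\M$ for the meager sets, $\N$ for the null sets, and $(H)_x$ for the vertical section of $H\subseteq 2^\omega\times2^\omega$ at $x$. If $p$ is a finite partial function from $\omega$ to $2$, then $[p]=\{z\in2^\omega:p\subseteq z\}$. We identify $\omega^\omega$ with a co-countable subspace of $2^\omega$ by the homeomorphic embedding $g\mapsto 0^{g(0)}1\,0^{g(1)}1\cdots$. Borel functions are defined on all of $2^\omega$. This loses nothing, since a Borel function from a subset of $2^\omega$ into a Polish space has a Borel extension.

\begin{definition}[Rec{\l}aw \cite{Rec}]
We call $X\subseteq2^\omega$ an $R$ set if $\bigcup_{x\in X}(H)_x\ne2^\omega$ whenever $H\subseteq2^\omega\times2^\omega$ is Borel and all its vertical sections are meager.
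\end{definition}

Let $\mathcal G$ be the family of all sets
$$G=\bigcup_{s\in2^{<\omega}}B_s\times[s],\qquad\text{where each $B_s\subseteq2^\omega$ is Borel,}$$
and let $\mathcal D$ consist of the members of $\mathcal G$ all of whose vertical sections are dense. The next lemma is a form of the representation credited to Fremlin in \cite{BJ}. We prove it by the usual induction (compare \cite{BarH}).

\begin{lemma}\label{rep}
If $H\subseteq 2^\omega\times2^\omega$ is Borel and every $(H)_x$ is meager, then there are $D_i\in\mathcal D$, $i\in\omega$, such that $H\cap\bigcap_iD_i=\emptyset$.
\end{lemma}

\begin{proof}
The family $\mathcal G$ contains the open sets and is closed under countable unions. For $G\in\mathcal G$ as above, put
$$G^\perp=\bigcup_s\{x:(G)_x\cap[s]=\emptyset\}\times[s].$$
The set in braces is the complement of $\bigcup\{B_t:[t]\cap[s]\neq\emptyset\}$, so $G^\perp\in\mathcal G$. Also $G\cap G^\perp=\emptyset$ and $G\cup G^\perp\in\mathcal D$.

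Write $E\approx G$ if $E\cap K=G\cap K$ for some countable intersection $K$ of members of $\mathcal D$. If $E_n\approx G_n$ for all $n$, then $\bigcup_nE_n\approx\bigcup_nG_n$. If $E\approx G\in\mathcal G$, then the complement of $E$ is $\approx G^\perp$, as we see by intersecting $K$ with $G\cup G^\perp$. Hence every Borel set is $\approx$ a member of $\mathcal G$.

So let $H\cap K=G\cap K$, with $G\in\mathcal G$ and $K$ as above. Every $(K)_x$ is comeager, so the open set $(G)_x$ is meager, and therefore empty. Thus $H\cap K=\emptyset$.
\end{proof}

\section{$R$ sets, Rothberger's property and $\cov(\M)$}

In this section we prove the characterization and then derive the bound on the cofinality of $\cov(\M)$.

\begin{definition}
A space has Rothberger's property if from every sequence of its open covers one can choose one member of each so that the chosen sets cover the space. We denote by $C''$ the family of subsets of $2^\omega$ with this property.
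\end{definition}

\begin{theorem}[\cite{BJ}]\label{main}
For $X\subseteq2^\omega$ the following are equivalent:
\begin{enumerate}
\item $X$ is an $R$ set;
\item for each Borel function $x\mapsto f^x\in\omega^\omega$ there is $g\in\omega^\omega$ such that
$$\forall x\in X\ \exists^\infty n\ f^x(n)=g(n);$$
\item all Borel images of $X$ have Rothberger's property.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X\ne\emptyset$.

\medskip
$(1)\to(3)$. Let $\varphi$ be a Borel function from $2^\omega$ into a separable metric space. It suffices to consider countable open covers $\{U^n_m:m\in\omega\}$, $n\in\omega$, of $\varphi[X]$. The set $B=\{x:\forall n\,\exists m\ \varphi(x)\in U^n_m\}$ is Borel and contains $X$. For $x\in B$ the set
$$W_x=\{g\in\omega^\omega:\exists n\ \varphi(x)\in U^n_{g(n)}\}$$
is open and dense in $\omega^\omega$, hence comeager in $2^\omega$. Applying (1) to the Borel set $\{\langle x,z\rangle:x\in B,\ z\notin W_x\}$, we get $g\in\bigcap_{x\in X}W_x$. The sets $U^n_{g(n)}$ cover $\varphi[X]$.

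\medskip
$(3)\to(2)$. Partition $\omega$ into infinite sets $A_j$, $j\in\omega$. For each $j$, apply Rothberger's property of $\{f^x:x\in X\}$ to the covers $\bigl\{\{f:f(n)=m\}:m\in\omega\bigr\}$, $n\in A_j$. This defines $g$ on $A_j$ so that every $f^x$, $x\in X$, agrees with $g$ somewhere in $A_j$.

\medskip
$(2)\to(1)$. We use (2) in the following form.
\begin{itemize}
\item[$(*)$] Given a sequence of countable covers of $X$ by Borel sets, one can choose a member of each so that every $x\in X$ lies in the $n$-th chosen set for infinitely many $n$.
\end{itemize}
To see this, enumerate each cover and let $f^x(n)$ be the least index of a member of the $n$-th cover containing $x$, or $0$ if there is none.

Let $H$ be Borel with meager sections, and take $D_i$ from Lemma~\ref{rep}. We must find $z$ which belongs to $(D_i)_x$ for all $x\in X$ and all $i$.

\smallskip
\emph{Choosing the pieces.} Let $P_n$ be the set of all functions $p:[n,l)\to2$ with $l>n$. For $p\in P_n$ put
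$$B_p=\{x:[p]\subseteq(D_i)_x\text{ for all }i\le n\}.$$
This set is Borel: by compactness, $[p]$ is contained in $\bigcup\{[s]:x\in B_s\}$ exactly when it is contained in a finite subunion. The sets $B_p$, $p\in P_n$, cover $X$. Indeed, $\bigcap_{i\le n}(D_i)_x$ is open and dense, so by $2^n$ successive extensions we find $p\in P_n$ such that $[t\cup p]$ is contained in it for every $t\in2^n$. By $(*)$ there are $p_n\in P_n$ such that
$$A^x=\{n:x\in B_{p_n}\}\quad\text{is infinite for every }x\in X.$$

\smallskip
\emph{Removing the overlaps.} Let $N(n)=\{m:\dom(p_m)\cap\dom(p_n)\ne\emptyset\}$. This set is finite, because $m=\min\dom(p_m)$. Call $S\subseteq\omega$ \emph{sparse} if the sets $N(n)$, $n\in S$, are pairwise disjoint. Since overlapping is symmetric, this says that no $N(m)$ contains two points of $S$.

Each $N(n)$ meets only finitely many of the sets $N(n')$, so every infinite set has sparse subsets of all finite sizes. Hence, for each $k$, the Borel sets
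$$\{x:S\subseteq A^x\}=\bigcap_{n\in S}B_{p_n},\qquad S\text{ sparse},\ |S|=k+1,$$
cover $X$. By $(*)$ there are sparse sets $S_k$ of size $k+1$ such that
$$\forall x\in X\ \exists^\infty k\ S_k\subseteq A^x.$$
Choose recursively
$$n_k\in S_k\setminus\bigcup_{j<k}N(n_j).$$
This is possible because each of the $k$ sets $N(n_j)$ removes at most one of the $k+1$ points of $S_k$.

\smallskip
The functions $p_{n_k}$ have pairwise disjoint domains, so some $z\in2^\omega$ extends them all. Fix $x\in X$ and $i\in\omega$. The numbers $n_k$ are distinct and infinitely many of them lie in $A^x$, so there is $n_k\in A^x$ with $n_k\ge i$. Then $z\in[p_{n_k}]\subseteq(D_i)_x$, as required.
\end{proof}

The cardinal inequalities of \cite{BJ} now follow as they do there. We include the deduction, for which we claim no novelty. The last inequality is Carlson's.

\begin{theorem}[\cite{BJ}]
$\cf(\cov(\M))\ge\add(R)\ge\add(C'')\ge\add(\N)$.
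\end{theorem}

\begin{proof}
Regard $x\in2^\omega$ as a subset of $\omega\times2^{<\omega}$, and let $U^x_i=\bigcup\{[s]:\langle i,s\rangle\in x\}$. Put $(H)_x=2^\omega\setminus\bigcap_iU^x_i$ if all the $U^x_i$ are dense, and $(H)_x=\emptyset$ otherwise. Then $H$ is Borel, its sections are meager, and every meager set is contained in one of them. So some set of size $\cov(\M)$ is not an $R$ set. It is a union of $\cf(\cov(\M))$ sets of size less than $\cov(\M)$, and these are $R$ sets. This gives the first inequality.

The second follows from Theorem~\ref{main}, since the image of a union is the union of the images.

For the third we use the theorem of \cite{Bar84}: if $F\subseteq\omega^\omega$ and $|F|<\add(\N)$, then there are sets $T(k)$ of size at most $k+1$ such that $\forall f\in F\ \forall^\infty k\ f(k)\in T(k)$. Let $X_\alpha\in C''$ for $\alpha<\kappa<\add(\N)$, and let $\{U^n_m:m\in\omega\}$, $n\in\omega$, be open covers of $\bigcup_\alpha X_\alpha$. Partition $\omega$ into sets $I_k$ of size $k+1$. For each $k$, the sets $V_s=\bigcap_{n\in I_k}U^n_{s(n)}$, $s\in\omega^{I_k}$, form an open cover.

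Splitting $\omega$ as in the proof of $(3)\to(2)$, choose $f_\alpha(k)\in\omega^{I_k}$ so that each point of $X_\alpha$ lies in $V_{f_\alpha(k)}$ for infinitely many $k$. Take $T(k)\subseteq\omega^{I_k}$ as above for the family $\{f_\alpha:\alpha<\kappa\}$. Let $g\in\omega^\omega$ agree with each member of $T(k)$ at some point of $I_k$, for every $k$. Then the sets $U^n_{g(n)}$ cover $\bigcup_\alpha X_\alpha$.
\end{proof}

\noindent\textbf{Remarks}

\smallskip
(1) The two uses of $(*)$ cannot be replaced by one use followed by a Borel decoding. Suppose that $\Phi:\omega^\omega\to2^\omega$ is Borel, and that for every meager $F_\sigma$ set $M$ there is $f$ such that $\Phi(g)\notin M$ whenever $g$ agrees with $f$ infinitely often. By $\boldsymbol\Pi^1_1$ absoluteness, $\Phi$ would turn every infinitely often equal real into a Cohen real. But Zapletal \cite{Zap} found a forcing which adds an infinitely often equal real and no Cohen real.

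\smallskip
(2) The same two steps prove Pawlikowski's theorem \cite{Paw} that the first player has no winning strategy in the Rothberger game on a space $X$ with Rothberger's property. The proofs in \cite{Paw}, \cite{ST} and \cite{Mez} pass through the Menger game, which we do not need.

Let $X\neq\emptyset$, and let $D_i\subseteq X\times2^\omega$ be open sets with dense sections. The sets $B_p$ are then open, by compactness of $[p]$, and $(*)$ holds for open covers, by splitting $\omega$. So the proof of $(2)\to(1)$ gives a point $z$ in all the sets $(D_i)_x$.

As $X$ is Lindel\"of, we may assume that a given strategy answers the moves $t\in\omega^{<\omega}$ with a countable cover $\{U_{t^\frown m}:m\in\omega\}$. The open sets
$$D_i=\bigcup_{|t|>i}U_t\times\bigl[0^{t(0)}1\cdots0^{t(|t|-1)}1\bigr]$$
have dense sections. The resulting $z$ codes some $g\in\omega^\omega$ with $X=\bigcup_{n>0}U_{g\restriction n}$, and the play $g$ defeats the strategy.

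\end{document}
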